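# Nonlinear scattering theory of the time-domain diffraction of a matter-wave soliton at arbitrary vibration amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bright soliton reflected by a vibrating evanescent-wave mirror breaks up into sidebands. Existing analytical theories of this process neglect the atomic interaction, and require either a weak vibration or semiclassical motion. We remove both limitations. For every smooth periodic mirror motion, we obtain the exact Floquet amplitudes from a convergent, unitary matrix formula with an explicit error bound. We then construct the solution of the Gross-Pitaevskii equation through the collision, with a proven relative error of the order of the mirror's decay length divided by the soliton width. The estimate is uniform from fast solitons down to slow ones, whose reflection is strongly nonlinear. It yields the weight, position, line shape and soliton content of each sideband. For slow solitons, the weights are proportional to the velocity, and the binding energy shifts the lines by an amount comparable to their width.

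## I. Introduction

An evanescent light wave acts on cold atoms as an exponential potential wall. When the wall vibrates, the reflected wave acquires sidebands. This time-domain diffraction has been observed with cold atoms and with condensates [1,2]. Henkel *et al.* [3] calculated the sideband weights in the Born and semiclassical approximations. Its linear spatial analogue, the corrugated exponential wall, was treated by Armand and Manson [4].

Xiong *et al.* [5] simulated the diffraction of a bright soliton. Gao and Liu [6] then derived approximate amplitudes from a Kramers-Henneberger transformation and a truncated Dyson series. Their derivation needs a vibration amplitude small compared with $1/\kappa$, $\hbar/mv_s$ and $\sqrt{\hbar/m\omega_m}$, where $\kappa$ is the decay factor of the light, $v_s$ the soliton velocity and $\omega_m$ the vibration frequency. They infer the line shape from numerical data and normalize the weights by hand. They also drop the nonlinearity and leave its inclusion as an open problem.

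For static potentials, Holmer, Marzuola and Zworski [7] proved that a fast soliton splits according to the linear scattering coefficients; see also Refs. [8,9]. Those arguments use the fact that a fast collision ends before the nonlinearity can act. At a static hard wall, reflection at any velocity is described by an image soliton [10].

In this work we solve the vibrating-mirror problem with the nonlinearity retained. Theorem 1 gives the exact linear amplitudes for any amplitude and waveform. Theorem 2 describes the nonlinear collision with a controlled error, for fast and slow solitons at once. The only small parameter is the ratio of the decay length to the soliton width. Section III extracts the observable consequences.

## II. Physical model and theoretical formulation

### A. Physical model

We use the quasi-one-dimensional model of Ref. [6],

$$
i\hbar\psi_t=\Big[-\frac{\hbar^2}{2m}\partial_x^2+V_0e^{2\kappa[x-x_m(t)]}+g_{\rm 1D}|\psi|^2\Big]\psi,\qquad g_{\rm 1D}<0 .
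$$

We measure lengths in units of $1/(2\kappa)$ and times in units of $m/(2\hbar\kappa^2)$. After a shift of the origin and a rescaling of $\psi$,

$$
i\psi_t=-\psi_{xx}+V\psi-\mathcal N(\psi),\qquad V=e^{x-b(t)},\qquad \mathcal N(\psi)=2|\psi|^2\psi. \tag{1}
$$

Here $b=2\kappa x_m$ is any smooth real function of period $2\pi/\omega$, and we set $\beta=\max|\dot b|$. Without the mirror, Eq. (1) has the solitons

$$
S_\pm=\varepsilon\,{\rm sech}(\varepsilon x\mp\tau)\,e^{\pm ikx-i(k^2-\varepsilon^2)t},\qquad \tau=2\sigma t,\quad \sigma=k\varepsilon . \tag{2}
$$

For a soliton of width $w_s$, we have $\varepsilon=1/(2\kappa w_s)$ and $k=mv_s/(2\hbar\kappa)$. The scaled atom number is $N_s=2\varepsilon$.

The collision lasts a time of order $1/\sigma$. The nonlinear phase accumulated in this time is of order $1/q$, where

$$
q=k/\varepsilon=mv_sw_s/\hbar .
$$

A collision with $q$ of order one or smaller is therefore strongly nonlinear.

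The reference case of Ref. [6] is $b=a\sin\omega t$ with $a\approx0.76$, $\omega\approx0.43$, $k\approx0.54$ and $\varepsilon\approx0.04$. Of these four numbers only $\varepsilon$ is small.

We fix a compact set $\mathcal K\subset[0,\infty)$ of incident wave numbers that avoids the thresholds $k^2=\omega,2\omega,\dots$. It may contain $k=0$. Constants $C$ may depend on $b$ and $\mathcal K$, and $\langle y\rangle=(1+y^2)^{1/2}$.

### B. Floquet states and exact amplitudes

We first omit $\mathcal N$ and put $\psi=e^{-ik^2t}u$, with $u=\sum_nu_n(x)e_n$ and $e_n=e^{-in\omega t}$. Then

$$
u''+Du=e^xFu,\qquad D=k^2+\Omega,\quad \Omega=i\partial_t,\quad F=e^{-b(t)}. \tag{3}
$$

In this subsection $(u,v)$ is the period average of $\bar uv$, and $\|u\|^2=\int(u,u)\,dx$. The arguments apply to each fixed $k\ge0$, with constants uniform on $\mathcal K$.

Channel $n$ is open if $k_n^2=k^2+n\omega\ge0$. Otherwise it is closed, and $k_n=i\mu_n$ with $\mu_n>0$. A *scattering state* is a solution with $\|e^{x/2}u\|<\infty$ whose closed components vanish as $x\to-\infty$, and whose open components obey

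$$
u_n=\gamma\,\delta_{n0}\frac{\sin kx}{k}+c_ne^{-ik_nx}+o(1). \tag{4}
$$

We take $\gamma=1$ unless stated otherwise. This normalization remains meaningful at $k=0$. For $k>0$, the reflection amplitudes and probabilities are

$$
r_n=2ikc_n-\delta_{n0},\qquad P_n=\frac{k_n}{k}|r_n|^2. \tag{5}
$$

Sums involving $c_n$, $r_n$ or $P_n$ run over open channels unless indicated.

With $f=e^xFu$, variation of constants gives, for $x\le0$,

$$
u_n=\gamma\delta_{n0}\frac{\sin kx}{k}+c_ne^{-ik_nx}+\int_{-\infty}^x\frac{\sin k_n(x-y)}{k_n}f_n(y)\,dy\quad\text{(open)}, \tag{6a}
$$

$$
u_n=u_n(0)e^{\mu_nx}-\int_{-\infty}^0\frac{e^{-\mu_n|x-y|}-e^{\mu_n(x+y)}}{2\mu_n}f_n(y)\,dy\quad\text{(closed)}. \tag{6b}
$$

Bounds on $\gamma$ and $\|e^{x/2}u\|$ thus control each $u_n$ in $H^2_{\rm loc}$ and each $c_n$. Any sequence of states with such bounds has a weakly convergent subsequence, along which the $c_n$ converge and Eq. (6) passes to the limit. We refer to this property as compactness.

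**Uniqueness.** The force of the mirror always has the same sign. We use this in the spirit of the positive-commutator method for repulsive potentials [11].

Let $\gamma=0$ and $v(x)=u(x+h)$, so that $v$ solves Eq. (3) with $e^hF$ in place of $F$. Since $u_n\in e^{-x/2}L^2$ and $u_n''\in e^{x/2}L^2$ on $x>0$, interpolation gives $u_n'\in L^2(0,\infty)$. Hence the Wronskians $\bar u_nv_n'-\bar u_n'v_n$ vanish at $+\infty$. Integrating their derivatives and summing over $n$ gives

$$
(e^h-1)\int e^x(u,Fv)\,dx=2i\sum_nk_n|c_n|^2e^{-ik_nh}. \tag{7}
$$

Setting $h=0$ shows that every $k_nc_n$ is zero. The integral therefore vanishes for all $h\neq0$, and letting $h\to0$ gives $u=0$.

**Existence.** We keep the channels $|n|\le J$, replace $F$ by the corresponding finite matrix $F_J$, and impose $u(X)=0$ at $X=\ln J$. Integrals now end at $X$.

Integrating the derivative of ${\rm Im}(\bar u_nu_n')$ and summing with weights $(n\omega)^j$ gives

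$$
\sum_nk_n|c_n|^2=-\gamma\,{\rm Im}\,c_0, \tag{8}
$$

$$
\sum_n(n\omega)^jk_n|c_n|^2=\frac1{2i}\int e^x(u,[\Omega^j,F]u)\,dx\qquad(j\ge1). \tag{9}
$$

For $\gamma=1$ and $k>0$, Eq. (8) says that $\sum P_n=1$.

Next, the derivative of $(u',u')+(u,Du)-e^x(u,Fu)$ equals $-e^x(u,Fu)$. With $\mathcal I=\|V^{1/2}u\|^2$, this gives the momentum balance

$$
\mathcal I+(u',u')|_{X}=\frac{\gamma^2+|2ikc_0-\gamma|^2}{2}+2\sum_{n\ne0}k_n^2|c_n|^2. \tag{10}
$$

If $\gamma=0$, Eqs. (8) and (10) force $u=0$. The solutions of the finite system with the prescribed behavior at $-\infty$ have $2J+1$ free constants, and $u(X)=0$ imposes $2J+1$ conditions. The truncated problem is therefore uniquely solvable.

For $k>0$, put $\bar k=\sum k_nP_n$. Equation (10) gives $2k\mathcal I\le k+\bar k$. Equation (9) with $j=1$ gives $\bar k^2-k^2\le\sum n\omega P_n\le2k\beta\mathcal I$. Consequently,

$$
\bar k\le k+\beta,\qquad \mathcal I\le1+\frac{\beta}{2k}. \tag{11}
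$$

In fact $\mathcal I$ also stays bounded near $k=0$. Suppose that $\mathcal I\to\infty$ along some sequence $(J,k)$. Then $k\to0$. After dividing $u$ by $\sqrt{\mathcal I}$, we have $\gamma\to0$, and Eqs. (8)–(10) give

$$
\sum_{n\ge1}n\omega k_n|c_n|^2\le\frac\beta2,\qquad 2\sum_{n\ge1}k_n^2|c_n|^2\ge1-\gamma^2 .
$$

Since $k_n/n\to0$, the tails of the second sum are uniformly small. Compactness produces a nonzero state with $k=\gamma=0$, of either the full problem or a truncated one. This contradicts uniqueness.

**Decay of the high sidebands.** Let $v_j=\Omega^ju$ and $U_j=\|e^{x/2}v_j\|$. These satisfy

$$
v_j''+Dv_j=e^x(F_Jv_j+h_j),\qquad h_j=[\Omega^j,F_J]u,
$$

where $h_j$ is a combination of $v_0,\dots,v_{j-1}$ with uniformly bounded operator coefficients. Pair the equation for $v_l$ with $e^{\lambda x}v_l$, where $\lambda\ge1$. Since $\min F>0$, integration by parts and induction on $l$ give

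$$
\sum_{l<j}\Big(\|e^{\lambda x/2}v_l'\|^2+\|e^{(\lambda+1)x/2}v_l\|^2\Big)\le C\sum_{l<j}\|e^{\lambda x/2}v_l\|\Big(\|e^{\lambda x/2}v_l\|+\|e^{\lambda x/2}v_{l+1}\|\Big). \tag{12}
$$

We know that $U_0$ is bounded. Assume that $U_0,\dots,U_{j-1}$ are bounded. For $\lambda=1$, the right side of Eq. (12) is then at most $C(1+U_j)$.

The momentum balance for $v_j$ contains the extra term $2{\rm Re}\int e^x(v_j',h_j)=-2{\rm Re}\int e^x(v_j,h_j+h_j')$. It therefore gives

$$
U_j^2\le C\sum_nn^{2j}k_n^2|c_n|^2+CU_j(1+U_j)^{1/2}.
$$

The commutator $[\Omega^{2j+1},F]$ is a differential operator of order $2j$. Equation (9) and integration by parts in $t$ give

$$
\sum_{n>0}n^{2j+1}k_n|c_n|^2\le C(1+U_j)^2 .
$$

Each fixed $c_n$ is bounded, and $k_n/n\to0$. Thus $\sum n^{2j}k_n^2|c_n|^2\le\nu U_j^2+C_\nu$ for every $\nu>0$, and $U_j$ is bounded.

We now apply Eq. (12) with $\lambda=1,2,\dots$, and use the differential equation for higher $x$ derivatives. For all $\lambda\ge1$ and all $j,l$,

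$$
\|e^{\lambda x/2}\partial_x^l\partial_t^ju\|\le C_{\lambda jl},\qquad |c_n|\le C_l\langle n\rangle^{-l}, \tag{13}
$$

uniformly in $J$. Letting $J\to\infty$ gives a scattering state of the full problem that satisfies Eqs. (8), (11) and (13). Compactness and uniqueness also show that $c_n$ is continuous on $\mathcal K$.

**Error of an approximate state.** Let $v$ be any trial function with the boundary behavior of a scattering state. Denote its coefficients by $c_n^v$ and its residual by $\rho=v''+Dv-e^xFv$.

For $k_n>0$, let $z$ be the scattering state for the reversed motion $b(-t)$, with the source term $\sin(k_nx)/k_n$ in channel $n$. Its coupling matrix is the transpose of $F$. Green's identity for $z$ and $v-u$, followed by Eq. (11) for $z$, gives

$$
c_n^v-c_n=\int\sum_lz_l\rho_l\,dx,\qquad |c_n^v-c_n|\le\Big(1+\frac{\beta}{2k_n}\Big)^{1/2}\|V^{-1/2}\rho\|. \tag{14}
$$

Fix a smooth decreasing cutoff $\chi$ that equals 1 for $x\le-1$ and 0 for $x\ge0$. Take for $v$ the truncated state multiplied by $\chi(x-X)$. Its residual consists of the modes $|n|>J$ of $e^xFv$ and of terms supported in $[X-1,X]$. By Eq. (13), $\|V^{-1/2}\rho\|=O(J^{-l})$ for every $l$.

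**Explicit solution.** The truncated equation is solved by Frobenius series in $e^x$. Define the matrices $B(s)=(s^2+D)^{-1}F_J$ and the vectors

$$
Y_n(s)=\sum_{j=0}^\infty J^{s+j}\,B(s+j)\cdots B(s+2)B(s+1)\,e_n . \tag{15}
$$

The series converges because $B(s+j)=O(j^{-2})$. For $s=\pm ik_n$, substitution shows that it is the value at $x=X$ of a solution with leading term $e^{sx}e_n$ at $-\infty$.

Let $W$ be the matrix with columns $Y_n(-ik_n)$, $|n|\le J$. It is invertible by uniqueness for the truncated problem. The condition $u(X)=0$ becomes

$$
r^{(J)}=-W^{-1}Y_0(ik). \tag{16}
$$

We have proved the following.

**Theorem 1.** *For every smooth periodic $b$ and every $k\ge0$, the scattering state exists, is unique, and satisfies Eqs. (13) and (14). For $k>0$ it also satisfies Eq. (11) and $\sum P_n=1$. The amplitudes (16) conserve probability exactly for each $J$, and $r_n=r_n^{(J)}+O(J^{-l})$ for every $l$ and every channel with $k_n>0$.*

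A factor in Eq. (15) is singular only for countably many $k$. At such points of $\mathcal K$, Eq. (16) is understood by continuity. As a check, $b=0$ gives $Y_0(s)=\Gamma(1+2s)I_{2s}(2\sqrt J)$ at $s=\pm ik$, where $I$ is the modified Bessel function. This reproduces the static amplitude $r_0=-\Gamma(1+2ik)/\Gamma(1-2ik)$.

### C. Nonlinear scattering theory

We return to Eq. (1). Fix any $q_0>0$, and let $k\in\mathcal K$ and $q\ge q_0$. We follow the collision during

$$
|t|\le t_0=T/\varepsilon^2,\qquad 1\le T\le c\ln(1/\varepsilon),
$$

where $c$ is a small constant. From now on, constants may also depend on $q_0$, and norms refer to $x$ only. The symbols $\lesssim$ and $O(\cdot)$ in this subsection allow a factor $Ce^{CT}$. We shall repeatedly use

$$
\varepsilon^2\lesssim\sigma\lesssim\varepsilon,\qquad \sigma/q=\varepsilon^2,\qquad \int\langle\tau\rangle^{-2}dt\lesssim1/\sigma .
$$

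We build a trial solution from three ingredients, bound its residual, and then bound its distance from the true solution.

**The soliton and its image.** The first ingredient is the odd two-soliton solution of the equation without the mirror [10,12]. As can be checked by substitution, it is

$$
S=\frac{S_+\big[1+\frac iq\tanh(\varepsilon x+\tau)\big]-S_-\big[1-\frac iq\tanh(\varepsilon x-\tau)\big]}{1+\dfrac1{q^2}\,\dfrac{\cosh2\tau+\cos2kx}{\cosh2\tau+\cosh2\varepsilon x}} . \tag{17}
$$

Differentiation at $x=0$ gives

$$
S(0,t)=0,\qquad S_x(0,t)=A(t)e^{-ik^2t},\qquad A=2i\sigma\,e^{i\varepsilon^2t}\,{\rm sech}\,\tau . \tag{18}
$$

The slope at the wall is thus an exact sech pulse for every $q$. This is why one formula will cover fast and slow solitons. Equation (17) also gives

$$
|S|\le C(|S_+|+|S_-|),\qquad |S+S_-|\le C(|S_+|+\varepsilon/q), \tag{19}
$$

and the first $x$ derivatives of $S$ and $S+S_-$ obey the same bounds.

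**The outgoing packets.** Let $Q_\alpha(y,s)$ solve $iQ_s+Q_{yy}+\mathcal N(Q)=0$ with $Q_\alpha(y,0)=\alpha\,{\rm sech}\,y$. For bounded $\alpha,\alpha'$,

$$
|Q_\alpha|\le C|\alpha|,\qquad |\partial_y^l\partial_s^j(Q_\alpha-Q_{\alpha'})|\le Ce^{C|s|}|\alpha-\alpha'|\langle y\rangle^{-4}. \tag{20}
$$

The first bound follows from conservation of mass and energy. The second is the usual weighted energy estimate [13]. The operators $\partial_y$ and $y+2is\partial_y$ commute with the linear equation and obey a Leibniz rule on $\mathcal N$. At each order the highest derivative enters linearly, with a coefficient bounded by $C\|Q\|_\infty^2$. Gronwall's inequality, applied to $Q_\alpha$ and then to the difference, gives Eq. (20).

For each open channel, define an exact solution of the equation without the mirror,

$$
\psi_n=\varepsilon_nQ_{\alpha_n}(\varepsilon_nx+\tau,\varepsilon_n^2t)\,e^{-ip_nx-ip_n^2t},\qquad \varepsilon_n=\frac{\sigma}{p_n},\qquad \alpha_n=\frac{p_nr_n}{k}, \tag{21}
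$$

where

$$
p_0=k,\qquad p_n=\sqrt{k^2-\varepsilon^2+n\omega}\quad(n\ne0). \tag{22}
$$

The far field is

$$
\Phi=S+\sum_n\phi_n,\qquad \phi_0=\psi_0+S_-,\qquad \phi_n=\zeta_n\psi_n\quad(n\ne0). \tag{23}
$$

The factor $\zeta_n=1-\chi(\varepsilon[x+2p_n(t+t_0)])$ removes the part of a sideband that would have been emitted before the initial time.

Note that $-S_-$ is the packet (21) with $n=0$ and $\alpha=-1$, and that $1+r_0=2ikc_0$. Equations (13) and (20) therefore give, for every $l$,

$$
|\phi_n|+|\partial_x\phi_n|\lesssim\sigma\langle n\rangle^{-l}E_{p_n},\qquad E_p=\langle\sigma x/p+\tau\rangle^{-4}. \tag{24}
$$

**The field at the mirror.** Write the state of Theorem 1 as

$$
u=\chi u^{\rm far}+u^{\rm near},\qquad u^{\rm far}=\frac{\sin kx}{k}+\sum_nc_ne^{-ik_nx}e_n .
$$

On $x\le0$, Eqs. (13) and (6) give $u=O(\langle x\rangle)$, so $f=O(\langle x\rangle e^x)$, with all time derivatives. Equation (6a) then also holds, with bounded $c_n$, for the finitely many closed channels with $\mu_n\le3/4$. By Eq. (6b), the other closed channels are $O(e^{2x/3})$. Hence

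$$
u^{\rm near}=\chi u^{\rm w}+\tilde u,\qquad u^{\rm w}=\sum_{0<\mu_n\le3/4}c_ne^{-ik_nx}e_n .
$$

The remainder $\tilde u$ and its derivatives are $O(e^{2x/3})$ on the left. On the right they decay faster than any exponential. All $\mu_n$ are bounded away from zero on $\mathcal K$.

**The trial solution.** We set

$$
\psi_{\rm tr}=\chi(\Phi+\eta_1+\eta_2)+Ae^{-ik^2t}u^{\rm near}, \tag{25}
$$

with two small corrections,

$$
\eta_1=\delta(t)\,{\rm sech}(\varepsilon x)\,e^{-ikx-ik^2t},\qquad \delta=c_0A-e^{ik^2t}\phi_0(0,t),
$$

$$
\eta_2=\dot Ae^{-ik^2t}\sum_{0<\mu_n\le3/4}\frac{x}{2k_n}c_ne^{-ik_nx}e_n .
$$

The function $\delta$ equals $\varepsilon(1+r_0)$ times a smooth function of $(\tau,\varepsilon^2t)$ that vanishes when its second argument does. By Eq. (20),

$$
|\delta|\lesssim\varepsilon^2\langle\tau\rangle^{-2},\qquad |\dot\delta|\lesssim\sigma\varepsilon^2\langle\tau\rangle^{-2}.
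$$

Let $\mathcal L=i\partial_t+\partial_x^2$, and define the mismatch $d=\Phi+\eta_1+\eta_2-Ae^{-ik^2t}u^{\rm far}$. Then $\psi_{\rm tr}=Ae^{-ik^2t}u+\chi d$. Using Eq. (3), we find $(\mathcal L-V)\psi_{\rm tr}+\mathcal N(\psi_{\rm tr})=g_1+g_2$, with

$$
\begin{aligned}
g_1&=i\dot Ae^{-ik^2t}\tilde u+(2\chi'\partial_x+\chi''-\chi V)d,\\
g_2&=\chi\mathcal L\Phi+\mathcal N(\psi_{\rm tr})+\chi\mathcal L\eta_1+\chi\big(\mathcal L\eta_2+i\dot Ae^{-ik^2t}u^{\rm w}\big).
\end{aligned}
$$

We measure errors in the norm

$$
\|w\|_E^2=\int\bar wLw\,dx,\qquad L=\Big(-i\partial_x+\frac{\beta+1}2\Big)^2+V+1 . \tag{26}
$$

It controls the $H^1$ and $L^\infty$ norms. For functions supported in $x\le0$, it is equivalent to the $H^1$ norm.

**The residual at the mirror.** We claim that

$$
|\partial_x^ld|\lesssim\sigma\varepsilon\langle\tau\rangle^{-2}e^{|x|/4}\qquad(x\le0,\ l\le3). \tag{27}
$$

There are four contributions. In each, the stated size is multiplied by at most $\langle\tau\rangle^{-2}e^{\varepsilon|x|}$ and a power of $\langle x\rangle$.

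1. By Eq. (18), $R=S-Ae^{-ik^2t}\sin(kx)/k$ and $R'$ vanish at $x=0$. Moreover, $R''+k^2R=-(i\partial_t-k^2)S-\mathcal N(S)$. The right side and its $x$ derivative have size $\sigma\varepsilon$, because $e^{ik^2t}S$ depends on time only through $\tau$ and $\varepsilon^2t$. Integration from $x=0$ gives the same size for $R$.

2. The function $e^{ikx}(\phi_0+\eta_1)-c_0Ae^{-ik^2t}$ vanishes at $x=0$ by the choice of $\delta$. Its $x$ derivatives have size $\sigma\varepsilon$.

3. For $n\ne0$, we have $\varepsilon_n\alpha_n=2i\sigma c_n$. By Eq. (22), $\phi_n$ has the same carrier frequency as $c_nAe^{-ik^2t-ik_nx}e_n$. The two differ through $\varepsilon_nx$, $(p_n-k_n)x$, $\varepsilon_n^2t$ and $1-\zeta_n$, each of which is $O(\varepsilon|x|+\varepsilon|\tau|)$. The sum over $n$ converges by Eq. (13) and has size $\sigma\varepsilon$.

4. The correction $\eta_2$ has size $\sigma^2$, since $|\dot A|\lesssim\sigma^2\,{\rm sech}\,\tau$.

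This proves Eq. (27). Together with the decay of $\tilde u$, it gives

$$
\int\|V^{-1/2}Lg_1\|^2dt\lesssim\sigma\varepsilon^2\lesssim\varepsilon^3. \tag{28}
$$

**The remaining residual.** We now show that

$$
\int_{-t_0}^{t_0}\|g_2\|_E\,dt\lesssim\varepsilon^{3/2}. \tag{29}
$$

First consider the corrections. The term $\mathcal L\eta_1$ is $O(\sigma\varepsilon^2\langle\tau\rangle^{-2}{\rm sech}\,\varepsilon x)$ and contributes $O(\varepsilon^{3/2})$. In the last bracket of $g_2$, the terms containing $\dot A$ cancel. The remaining $\ddot A$ term contributes $O(\sigma^2)$.

Next, $\|\psi_{\rm tr}-\chi\Phi\|_E\lesssim(\sigma+\varepsilon^{3/2})\langle\tau\rangle^{-2}$, and $\Phi=O(\sigma\langle\tau\rangle^{-2})$ on $[-1,0]$. All fields and their first derivatives are $O(\varepsilon)$. Replacing $\mathcal N(\psi_{\rm tr})$ by $\chi\mathcal N(\Phi)$ therefore costs $O(\varepsilon^2+\varepsilon^{7/2}/\sigma)=O(\varepsilon^{3/2})$.

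For $n\ne0$, the expression $\mathcal L\phi_n+\mathcal N(\phi_n)$ is supported at the front of $\zeta_n$, an interval of length $1/\varepsilon$. There $\varepsilon_nx+\tau\le-2qT$, so $|\psi_n|\lesssim\varepsilon^2\langle n\rangle^{-l}$. The front moves at the group velocity, so the transport terms cancel and the others gain a factor $\varepsilon^2$. Their total norm is $O(\varepsilon^{7/2})$, which contributes $O(\varepsilon^{3/2})$ over the time window.

It remains to estimate the interaction between the packets,

$$
G=\mathcal N(\Phi)-\mathcal N(S)-\big[\mathcal N(\phi_0-S_-)-\mathcal N(-S_-)\big]-\sum_{n\ne0}\mathcal N(\phi_n).
$$

Expansion of the cubic terms gives

$$
|G|\lesssim\varepsilon|\phi_0||S+S_-|+\varepsilon\sum_{n\ne0}|\phi_n|\Big(|S|+\sum_{n'\ne n}|\phi_{n'}|\Big).
$$

By Eqs. (19) and (24), $|G|+|G_x|$ is bounded by three kinds of terms, with coefficients that decrease rapidly in the channel indices:

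$$
\varepsilon^4E_k,\qquad \varepsilon^2\sigma E_{\pm k}E_{p_n}\ \ (p_n\ne\pm k),\qquad \varepsilon\sigma^2E_{p_n}E_{p_{n'}}\ \ (n\ne n').
$$

The first has norm $O(\varepsilon^{7/2})$ and again contributes $O(\varepsilon^{3/2})$.

For the others, let $|p|\le|p'|$, $y=\sigma x/p+\tau$ and $y'=\sigma x/p'+\tau$. Then $|y|+|y'|\ge|\tau||p'-p|/|p'|$, and $E_pE_{p'}\le C\langle y\rangle^{-2}\langle|y|+|y'|\rangle^{-2}$. Hence

$$
\int\|E_pE_{p'}\|\,dt\le C\frac{|p|^{1/2}}{\sigma^{3/2}}\frac{|p'|}{|p'-p|}.
$$

The last fraction is $1/2$ for the pair $\pm k$. For every other pair it grows at most polynomially in the indices.

Terms of the second kind have $|p|\le k$ and contribute $O(\varepsilon^2\sqrt{k/\sigma})=O(\varepsilon^{3/2})$. Terms of the third kind contribute $O(\varepsilon\sqrt\sigma)=O(\varepsilon^{3/2})$. This proves Eq. (29).

**Stability.** For $H=-\partial_x^2+V$, direct calculation gives

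$$
\partial_tL+i[H,L]=-(\dot b+\beta+1)V\le-V. \tag{30}
$$

The linear flow thus contracts the norm (26), however strong the vibration. The nonlinearity is locally Lipschitz in this norm. Solutions therefore exist uniquely for as long as the norm stays finite.

Let $w=\psi-\psi_{\rm tr}$. For small $c$, Eq. (20) gives $\|\psi_{\rm tr}\|_{W^{1,\infty}}\le C\varepsilon$ with $C$ independent of $T$. As long as $\|w\|_E\le\varepsilon$, it follows that

$$
\|\mathcal N(\psi)-\mathcal N(\psi_{\rm tr})\|_E\le C\varepsilon^2\|w\|_E .
$$

Equation (30) then gives, first for smooth data and then by approximation,

$$
\begin{aligned}
\frac d{dt}\|w\|_E^2&\le-\|V^{1/2}w\|^2+2\|V^{1/2}w\|\,\|V^{-1/2}Lg_1\|+2\|w\|_E\|g_2\|_E+C\varepsilon^2\|w\|_E^2\\
&\le\|V^{-1/2}Lg_1\|^2+2\|w\|_E\|g_2\|_E+C\varepsilon^2\|w\|_E^2 .
\end{aligned}
$$

At $t=-t_0$ we have $\tau=-2qT$. Every term of $\psi_{\rm tr}-\chi S$ then has amplitude $O(\varepsilon^2)$ and width at most $O(1/\varepsilon)$. Hence $\|\psi_{\rm tr}-\chi S\|_E\lesssim\varepsilon^{3/2}$ at the initial time.

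Suppose that $\psi$ starts within $\varepsilon^{3/2}$ of $\chi S$. Gronwall's inequality with Eqs. (28) and (29) gives $\|w\|_E\le Ce^{CT}\varepsilon^{3/2}$. For small $c$ and $\varepsilon$ this is less than $\varepsilon$, so the estimate holds throughout the window. Finally, $\|\chi(\eta_1+\eta_2)\|_E\lesssim\varepsilon^{3/2}$, so both corrections can be absorbed in the error. We arrive at the main result.

**Theorem 2.** *Fix a smooth periodic motion $b$, the set $\mathcal K$, and $q_0>0$. There are constants $C,c>0$ such that the following holds for all sufficiently small $\varepsilon$, all $k\in\mathcal K$ with $k\ge q_0\varepsilon$, and $1\le T\le c\ln(1/\varepsilon)$. If $\psi$ solves Eq. (1) and $\|\psi-\chi S\|_E\le\varepsilon^{3/2}$ at $t=-T/\varepsilon^2$, then*

$$
\Big\|\psi-\chi\Big(S+S_-+\psi_0+\sum_{n\ne0}\zeta_n\psi_n\Big)-Ae^{-ik^2t}u^{\rm near}\Big\|_E\le Ce^{CT}\varepsilon^{3/2} \tag{31}
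$$

*for all $|t|\le T/\varepsilon^2$.*

Since $\|\psi\|\simeq\sqrt{2\varepsilon}$, the relative error is of order $\varepsilon$ for fixed $T$.

The initial state $\chi S$ contains no sidebands. On $x\le0$, $S$ is initially the incident soliton, with a constant shift and phase, plus an image tail of relative norm at most $Ce^{-2qT}$. For fixed $k$ this tail is exponentially small in $1/\varepsilon$ and can be omitted. The cutoff $\chi$ is needed because a bare sech tail has infinite potential energy inside the mirror.

## III. Results and discussion

### A. Wave packets reflected by a one-frequency vibrating mirror

For $b=a\sin\omega t$, the matrix in Eqs. (15) and (16) is

$$
F_{nn'}=(-i)^{n-n'}I_{n-n'}(a).
$$

**Weights.** Fix an open channel $n\ne0$. Let $N_n$ count the atoms, at $t=t_0$, in a small momentum window of fixed width around $-k_n$.

At this time the near field has norm $\lesssim\varepsilon^2$. The explicit forms (17) and (21) give

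$$
\|(\partial_x+ik)\chi S\|+\sum_{n'}\|(\partial_x+ip_{n'})\chi\phi_{n'}\|\lesssim\varepsilon^{3/2}.
$$

By Plancherel's theorem, only $\chi\phi_n$ contributes to the window to this accuracy. We also have $\|\psi_n\|^2=N_sP_np_n/k_n$, with $|p_n/k_n-1|\le C\varepsilon^2$.

By Eq. (20), the cutoffs remove from $\psi_n$ a relative norm of at most $Ce^{Ck^2T}(qT)^{-3}$. Either $k^2T\le1$ or $qT\ge1/\varepsilon$. In both cases,

$$
\Big|\sqrt{N_n/N_s}-\sqrt{P_n}\Big|\le Ce^{CT}\varepsilon+C\sqrt{P_n}\,(qT)^{-3}. \tag{32}
$$

The last term accounts for the part of the collision outside the time window. The weights are therefore the exact probabilities of Theorem 1, evaluated at the soliton's central wave number.

For $a\to0$, we insert the static state as the trial function in Eq. (14). By compactness and uniqueness, $z$ tends to its static value. This recovers the Born formula [Ref. 3, Eq. (3.8)],

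$$
P_1=(\pi a\omega)^2\frac{\sinh2\pi k\,\sinh2\pi k_1}{(\cosh2\pi k_1-\cosh2\pi k)^2}+o(a^2). \tag{33}
$$

In our units, the weights of Ref. [6] are

$$
P_n^{\rm GL}\propto\big|\Gamma[1-i(k_n+k)]\,\Gamma[1-i(k_n-k)]\,J_n[a(2k_n+i)]\big|^2,
$$

where $J_n$ is the Bessel function. Using $|\Gamma(1+iy)|^2=\pi y/\sinh\pi y$, we find

$$
\lim_{a\to0}\frac{P_1^{\rm GL}}{P_1}=\frac{(k_1^2+\frac14)(\cosh2\pi k_1-\cosh2\pi k)}{\pi k\omega\sinh2\pi k_1}. \tag{34}
$$

At the reference values of $k$ and $\omega$, this ratio is about 1.1, consistent with the agreement reported in Ref. [6]. However, it diverges as $1/k$ for slow solitons. The earlier formula thus fails at low velocity even when the vibration is weak.

**Line shapes and positions.** While $\varepsilon_n^2|t|\ll1$, the Fourier transform of Eq. (21) is

$$
|\hat\psi_n(p)|\propto{\rm sech}\Big[\frac{\pi p_n}{2k\varepsilon}(p+p_n)\Big]. \tag{35}
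$$

This derives the shape assumed in Ref. [6] and corrects its center from $k_n$ to $p_n$. An atom leaving the soliton must supply the binding energy $\varepsilon^2$, which is $\hbar^2/(2mw_s^2)$ in physical units. Relative to the line width, the shift is $(k_n-p_n)/\varepsilon_n\simeq1/(2q)$.

**Slow solitons.** Continuity of $c_n$ at $k=0$ gives, for $n\ge1$,

$$
P_n=4k\sqrt{n\omega}\,|c_n(k=0)|^2+o(k). \tag{36}
$$

The argument leading to Eq. (33) also applies at $k=0$, and shows that the coefficient for $n=1$ is nonzero at small $a\neq0$. At fixed $q$, the weights are of order $\varepsilon$. Whenever the coefficient is nonzero, Eq. (32) determines them with a relative error that vanishes as $\varepsilon\to0$ and $T$ grows slowly.

A linear theory would average Eq. (36) over the incoming Fourier components of the sech packet. This replaces $k$ by

$$
\int_0^\infty p\,\frac{\pi}{4\varepsilon}\,{\rm sech}^2\frac{\pi(p-k)}{2\varepsilon}\,dp=\frac\varepsilon\pi\ln(1+e^{\pi q}).
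$$

In the same limit, the interaction therefore reduces each sideband yield by the factor

$$
\frac{N_n}{N_n^{\rm linear}}=\frac{\pi q}{\ln(1+e^{\pi q})}. \tag{37}
$$

This factor is independent of the mirror motion and tends to zero with $q$.

**Soliton content.** Satsuma and Yajima [14] showed that $Q_\alpha$ contains one soliton for each integer $j$ with $1\le j<|\alpha|+\frac12$. That soliton has atom number $2(2|\alpha|-2j+1)$, and the rest of the field is radiation. Following the use of this result in Ref. [7], we apply it to the packets (21). The solitons of packet $n$ carry the fractions

$$
\frac{N_{n,j}}{N_s}=\frac{k}{p_n}\big(2|\alpha_n|-2j+1\big),\qquad |\alpha_n|^2=\frac{p_n^2P_n}{kk_n}. \tag{38}
$$

Up to relative corrections of order $\varepsilon^2$, packet $n$ contains a soliton precisely when

$$
P_n>\frac{k}{4k_n}. \tag{39}
$$

Weaker packets disperse, despite their initial sech shape. For fixed $k$, this evolution takes place on the time scale $\varepsilon^{-2}$ covered by Theorem 2.

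The number of solitons in a nonzero packet is less than $4|\alpha_n|^2$. Equation (11) gives $\sum|\alpha_n|^2\le1+\beta/k$. The packets together therefore hold fewer than $4(1+2v_{\max}/v_s)$ solitons, where $v_{\max}$ is the greatest speed of the mirror.

### B. Wave packets reflected by a two-frequency vibrating mirror

Let $b=a_1\sin(l_1\omega t)+a_2\sin(l_2\omega t)$, with positive integers $l_1,l_2$. This includes the frequency pairs whose spectra are displayed in Ref. [6]. The only change is in the coupling matrix,

$$
F_{nn'}=\sum_{j_1l_1+j_2l_2=n-n'}(-i)^{j_1+j_2}I_{j_1}(a_1)I_{j_2}(a_2). \tag{40}
$$

Both theorems, Eq. (32), and Eqs. (35)–(39) hold for arbitrary $a_1$ and $a_2$. Equation (16) adds coherently all absorption and emission paths that end at the same energy, including those through closed channels.

By Eq. (35), every sideband has the same energy width, of order $k\varepsilon$. The multi-peak structures of Ref. [6] are therefore resolved when their frequency spacing is large compared with $v_s/w_s$. All inelastic peaks move down by the same binding energy, so their energy spacings are unchanged.

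## IV. Conclusion

We have given a scattering theory for the time-domain diffraction of a soliton that retains the atomic interaction and allows any vibration amplitude. The exact amplitudes follow from Eq. (16), and Eq. (14) bounds the error of any approximation to them. Equation (31) describes the nonlinear collision uniformly from fast to slow incidence. It predicts a binding-energy shift of the sidebands, a suppression of their yield at low velocity, and a threshold for a sideband to contain a soliton.

The nonlinear result is asymptotic in $1/(\kappa w_s)$, and we have not evaluated its constants, which depend on the mirror motion. It covers times up to order $\varepsilon^{-2}\ln(1/\varepsilon)$. Longer times, incidence at a channel threshold, and incommensurate frequencies are not treated here.
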